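\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hH}{\mathbf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof that Local Max-Cut\\ Has Polynomial Smoothed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search for max-cut can take exponentially many steps, yet it is fast in practice. Angel, Bubeck, Peres and Wei gave an explanation: on the complete graph with independent edge weights in $[-1,1]$ of density at most $\phi$, with high probability every run ends within $O(\phi^5n^{15+\eta})$ steps. Bibak, Carlson and Chandrasekaran lowered this to $O(\phi n^{7.83})$. Both proofs rest on lower bounds for the rank of a matrix of moves. We give a short proof of the bound $O(\phi n^{11})$, with high probability and in expectation, that uses no linear algebra. Its one combinatorial step is to take the shortest stretch of the run in which at most half of the moves are made by vertices that move only once in that stretch. A separate final section adds a brief rank argument and improves the bound to $O(\phi n^6)$.
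\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be the complete graph on $n\ge2$ vertices, with edge weights $X=(X_e)_{e\in E}$. A cut is described by a configuration $\sigma\in\{-1,1\}^V$, and up to an additive constant its weight is
\[
\hH(\sigma)=-\frac12\sum_{uv\in E}X_{uv}\,\sigma(u)\sigma(v).
\]
A \textbf{move} changes the sign of one vertex, and its \textbf{gain} is the resulting change in $\hH$. A sequence of moves from some initial configuration is \textbf{improving} if all its gains are positive. The local max-cut problem asks for a configuration from which no move has positive gain. The FLIP algorithm finds one by making improving moves for as long as it can. The problem is complete for the class PLS of \cite{JPY}, and FLIP needs exponentially many steps on some instances \cite{SY}.

Smoothed analysis \cite{ST} asks whether such instances survive a little noise. Throughout, the weights $X_e$ are independent, satisfy $|X_e|\le1$, and have densities bounded by $\phi$. This forces $\phi\ge1/2$. Let $T$ be the length of the longest improving sequence, over all initial configurations. Thus $T$ bounds the number of steps of every implementation of FLIP.

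Etscheid and R\"oglin \cite{ER} proved that $T\le\phi n^{O(\log n)}$ with high probability, and their result holds on any graph. For the complete graph, Angel, Bubeck, Peres and Wei \cite{ABPW} obtained the first polynomial bound: for each $\eta>0$, with high probability $T=O(\phi^5n^{15+\eta})$. Bibak, Carlson and Chandrasekaran \cite{BCC} improved this to $O(\phi n^{7.83})$, the best previous bound that we know of. Our main purpose is to give a simple proof of the theorem of \cite{ABPW}, in the following stronger form.

\begin{theorem}\label{T:main}
For every $\lambda\ge1$,
\[
\P\big(T\ge 2^{10}\lambda\,\phi\, n^{11}\big)\le\frac1{\lambda n}.
\]
In particular, with probability at least $1-1/n$, every implementation of FLIP terminates within $O(\phi n^{11})$ steps.
\end{theorem}

\begin{corollary}\label{C:mean}
$\E T\le 2^{11}\phi\, n^{11}$.
\end{corollary}

Since $\phi\le16\phi^5$, these statements contain the main theorem of \cite{ABPW} and its corollary on the expected number of steps.

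Call an improving sequence \textbf{$\eps$-slow} if the sum of its gains is at most $\eps$. As in the earlier proofs, the task is to rule out slow sequences of linear length.

\begin{proposition}\label{P:slow}
Let $\lambda\ge1$ and $\eps=1/\big(2\lambda\phi(2n)^8\big)$. The probability that there is an $\eps$-slow sequence of $2n$ moves, from any initial configuration, is at most $1/(\lambda n)$.
\end{proposition}

To deduce Theorem~\ref{T:main}, note that $|\hH|<n^2/4$. If no sequence of $2n$ moves is $\eps$-slow, then an improving sequence contains fewer than $n^2/(2\eps)$ disjoint stretches of $2n$ consecutive moves. As $\eps\le1$, this gives
\begin{equation}\label{eq:T}
T<n^3/\eps+2n\le 2n^3/\eps ,
\end{equation}
and the right side equals $2^{10}\lambda\phi n^{11}$.

Sections~\ref{sec:prelim}--\ref{sec:proof} prove Proposition~\ref{P:slow} from first principles. Section~\ref{sec:six}, which is not needed for the results above, shows that a little linear algebra improves on the bound of \cite{BCC} as well.

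\begin{theorem}\label{T:six}
For every $\lambda\ge1$, $\P\big(T\ge2^{15}\lambda\,\phi\, n^{6}\big)\le1/(\lambda n)$. Moreover, $\E T\le2^{16}\phi\, n^6$.
\end{theorem}

Like \cite{ABPW,BCC}, we need the graph to be complete. For arbitrary graphs the best bound that we know of is $\phi n^{O(\sqrt{\log n})}$ \cite{CGVYZ}, and we do not improve it.

\section{Preliminaries}\label{sec:prelim}

\subsection{The idea, and its relation to earlier proofs}

Add the gains of two successive moves of a vertex $v$. Only the edges from $v$ to the vertices that moved in between contribute to the sum. This cancellation comes from \cite{ER} and is made explicit in \cite{BCC}. Suppose that one of the vertices in between, say $w$, is a \emph{singleton}: it moves only once in the block of moves under study. Then the weight $X_{vw}$ occurs in this sum and in no other sum of the same kind. Such sums are independent once all other weights are fixed, so it is enough to find a block with linearly many of them.

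Three further ingredients are taken from \cite{ABPW}: passing to a minimal block, cutting it at its singletons, and using edges that end at a singleton. There, and in \cite{BCC}, the block is minimal subject to having few \emph{distinct vertices} for its length. Such a block may have very few singletons. The proof in \cite{ABPW} therefore needs a second rank bound, obtained from a parity argument and an auxiliary directed graph, and then a combination of the two bounds. It also discretizes the influence of the vertices that do not move. The proof in \cite{BCC} avoids the discretization, but still estimates a rank by means of auxiliary directed graphs.

Our change is to take the block minimal subject to having few \emph{singletons}. Its proper sub-blocks are then rich in singletons, and counting them produces all the sums we need (Lemma~\ref{L:block}). No rank has to be estimated, and there is only one case.

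\subsection{Words and arcs}

A \textbf{word} of length $\ell=\ell(B)$ is a sequence $B=\big((v_1,a_1),\dots,(v_\ell,a_\ell)\big)$ of elements of $V\times\{-1,1\}$. We say that position $t$ holds the vertex $v_t$. A \textbf{block} is a nonempty contiguous part of a word, regarded as a word in its own right. A \textbf{singleton} of $B$ is a vertex that occurs exactly once in $B$. An \textbf{arc} of $B$ is a pair of positions $i<j$ that hold successive occurrences of the same vertex. To each arc we attach the linear form
\[
Y_{ij}=a_i\sum_{i<t<j}a_t\,X_{v_iv_t}.
\]
The arc is \textbf{pinned} if some position strictly between $i$ and $j$ holds a singleton of $B$.

A sequence of moves through configurations $\sigma_0,\dots,\sigma_\ell$ determines a word: $v_t$ is the vertex moved at step $t$, and $a_t=\sigma_{t-1}(v_t)$. A word is \textbf{$\eps$-slow} if it arises in this way from an $\eps$-slow sequence, for some $\sigma_0$. For a fixed word, this is an event depending on $X$. Every block of an $\eps$-slow word is $\eps$-slow.

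\begin{lemma}\label{L:arc}
If a sequence of moves has gains $\Delta_1,\dots,\Delta_\ell$, then $Y_{ij}=(\Delta_i+\Delta_j)/2$ for every arc $(i,j)$ of its word. Consequently, in an $\eps$-slow word every arc has $Y_{ij}\in(0,\eps]$, and adjacent positions hold different vertices.
\end{lemma}

\begin{proof}
We have $\Delta_t=a_t\sum_{u\ne v_t}X_{v_tu}\,\sigma_{t-1}(u)$. Let $v=v_i=v_j$. Since $a_j=-a_i$,
\[
\Delta_i+\Delta_j=a_i\sum_{u\ne v}X_{vu}\big(\sigma_{i-1}(u)-\sigma_{j-1}(u)\big).
\]
Step $t$ subtracts $2a_t$ from the value at $v_t$ and changes nothing else, so the right side is $2Y_{ij}$. For the last assertion, an arc $(i,i+1)$ would have $Y_{i,i+1}=0$.
\end{proof}

\begin{lemma}\label{L:prob}
A fixed word with $r$ pinned arcs is $\eps$-slow with probability at most $(\phi\eps)^r$.
\end{lemma}

\begin{proof}
For each pinned arc, belonging to a vertex $v$ say, choose a singleton $w$ inside it. Call the edge $vw$, which exists because $G$ is complete, the pin of that arc. The weight $X_{vw}$ has coefficient $\pm1$ in the form of this arc. It occurs in the form of no other arc, because $w$ has no arcs and only one arc of $v$ encloses the position of $w$.

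Condition on the weights of all edges other than the $r$ pins. Each of the $r$ forms is now a constant plus or minus the weight of its own pin. They are therefore independent, and each lies in $(0,\eps]$ with probability at most $\phi\eps$. Apply Lemma~\ref{L:arc}.
\end{proof}

\section{Finding a block with many pinned arcs}\label{sec:block}

The next lemma is the heart of the proof. Signs play no role in it.

\begin{lemma}\label{L:block}
Let $L$ be a word of length $2n$ in which adjacent positions hold different vertices. Then $L$ has a block $B$ with more than $\ell(B)/8$ pinned arcs.
\end{lemma}

\begin{proof}
Call a block \emph{crowded} if at most half of its positions hold singletons of that block. The word $L$ is crowded, since there are only $n$ vertices. Let $B$ be a shortest crowded block, and let $\ell$ be its length.

First, $B$ has a singleton. Indeed, blocks of length $1$ or $2$ consist of singletons, so $\ell\ge3$. The first $\ell-1$ positions of $B$ form a block that is not crowded, and so has at least two singletons. The last position repeats at most one of them.

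Deleting the singletons of $B$ therefore breaks it into shorter blocks, which we call pieces. Their total length is at least $\ell/2$, and none of them is crowded. Hence more than $\ell/4$ positions hold a vertex that occurs only once in its own piece. Such a vertex is not a singleton of $B$, so the position is an endpoint of an arc of $B$ whose other endpoint lies in a different piece. Any two pieces are separated by a singleton of $B$, so this arc is pinned. An arc has two endpoints, and thus there are more than $\ell/8$ pinned arcs.
\end{proof}

\section{Proof of Proposition~\ref{P:slow}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{P:slow}]
Suppose that there is an $\eps$-slow sequence of $2n$ moves. By Lemmas~\ref{L:arc} and~\ref{L:block}, for some $r\ge1$ there is an $\eps$-slow word with $r$ pinned arcs and length less than $8r$. The number of words of length less than $8r$ is at most $2(2n)^{8r-1}=(2n)^{8r}/n$. By Lemma~\ref{L:prob} and a union bound, the probability in question is at most
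\[
\sum_{r\ge1}\frac{(2n)^{8r}}{n}\,(\phi\eps)^r=\frac1n\sum_{r\ge1}(2\lambda)^{-r}\le\frac1{\lambda n}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{proof}[Proof of Corollary~\ref{C:mean}]
An improving sequence never returns to a configuration, so $T<2^n$. With $M=2^{10}\phi n^{11}\ge1$, Theorem~\ref{T:main} gives
\[
\E T=M\int_0^{2^n}\P(T\ge\lambda M)\,d\lambda\le M\Big(1+\int_1^{2^n}\frac{d\lambda}{\lambda n}\Big)=(1+\ln2)M\le 2M.\qedhere
\]
\end{proof}

\section{A block of higher rank}\label{sec:six}

We now prove Theorem~\ref{T:six}, by making use of arcs that are not pinned. Let $s(B)$ be the number of distinct vertices in a word $B$, so that $B$ has $\ell(B)-s(B)$ arcs. As in \cite{BCC}, let $\rank(B)$ be the dimension of the span of its arc forms, viewed as linear forms in the variables $X_e$.

Two sources of rank are known: arcs that enclose a singleton \cite{ABPW}, and half a unit for each repeated vertex \cite{ER}. In \cite{ABPW} one uses whichever gives more. The following induction lets us add their contributions.

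\begin{lemma}\label{L:rank}
Suppose that no arc form of $B$ is identically zero, and that $\ell(B')\le2s(B')$ for every block $B'$ of $B$, including $B$ itself. Then $2\rank(B)\ge\ell(B)-s(B)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(B)$, starting from the empty word. Write $B=A\,w\,I$, where $w$ is the last singleton of $B$, and $A$ or $I$ may be empty. If $B$ has no singleton, let $I=B$, let $A$ be empty, and omit $w$. Call a vertex of $I$ \emph{old} if it occurs in $A$, and \emph{new} otherwise. Let there be $p$ old and $q$ new vertices. Since $I$ contains no singleton of $B$, each new vertex has an arc inside $I$. Consider three families of arc forms of $B$:
\begin{enumerate}
\item[(a)] the forms of all arcs inside $A$;
\item[(b)] for each new vertex, the form of one of its arcs;
\item[(c)] for each old vertex, the form of its arc that encloses $w$.
\end{enumerate}

The coefficient matrix of (b) has $q$ nonzero columns, one for each form. The row of an edge $uv$ has at most two nonzero entries, since $X_{uv}$ occurs only in forms of arcs of $u$ or $v$. A set of rows that is a basis of the row space must have a nonzero entry in every column, so (b) has rank at least $q/2$.

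Every edge that occurs in (b) is incident to a new vertex, and no edge that occurs in (a) is. Thus the ranks of (a) and (b) add. As in the proof of Lemma~\ref{L:prob}, each form in (c) contains a variable $X_{vw}$ that occurs in no other arc form. Hence
\[
\rank(B)\ge\rank(A)+q/2+p .
\]
On the other hand, $\ell(I)\le2(p+q)$, so the inductive hypothesis for $A$ gives
\[
\ell(B)-s(B)=\ell(A)-s(A)+\ell(I)-q\le2\rank(A)+2p+q\le2\rank(B).\qedhere
\]
\end{proof}

We replace Lemma~\ref{L:prob} by the following estimate from \cite{BCC}, which refines one in \cite{ER}. We include its proof.

\begin{lemma}\label{L:simplex}
A fixed word of rank at least $r$ is $\eps$-slow with probability at most $(\phi\eps)^r/r!$.
\end{lemma}

\begin{proof}
Choose $r$ linearly independent arc forms, and $r$ edges on which their coefficient matrix is invertible. Condition on the weights of all other edges. The determinant is a nonzero integer, so the $r$ forms have conditional joint density at most $\phi^r$. Each position is an endpoint of at most two arcs. By Lemma~\ref{L:arc}, if the word is $\eps$-slow then the $r$ forms are positive and have sum at most $\eps$. These conditions describe a simplex of volume $\eps^r/r!$.
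\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:six}]
Put $x=1/(16\lambda)$ and $\eps=x/(2^{10}\phi n^3)$. Suppose that there is an $\eps$-slow word of length $2n$. Following \cite{ABPW}, let $B$ be a shortest block of it with $\ell(B)\ge2s(B)$. Such a block exists, since the whole word qualifies. Write $s=s(B)$. Deleting the last position of $B$ shows that $\ell(B)-1<2s$, so $\ell(B)=2s$. The arc forms of $B$ take positive values at $X$, so none is identically zero. Lemma~\ref{L:rank} now gives $\rank(B)\ge r$, where $r=\lceil s/2\rceil$.

The number of words of length $2s$ with $s$ distinct vertices is at most
\[
\binom ns(2s)^{2s}\le(4\ee ns)^s\le(4\ee ns)^{2r},
\]
and $1/r!\le(\ee/r)^r\le(2\ee/s)^r$. By Lemma~\ref{L:simplex}, the probability that one of these words has rank at least $r$ and is $\eps$-slow is at most
\[
\big(32\ee^3n^2s\,\phi\eps\big)^r\le\Big(\frac{xs}{n}\Big)^r\le\frac{2r\,x^r}{n},
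\]
where we used $32\ee^3<2^{10}$ and $s\le\min(n,2r)$. Each $r$ arises from at most two values of $s$. Hence an $\eps$-slow sequence of $2n$ moves exists with probability at most
\[
\frac4n\sum_{r\ge1}rx^r=\frac{4x}{n(1-x)^2}\le\frac{16x}{n}=\frac1{\lambda n}.
\]
If there is no such sequence, then \eqref{eq:T} gives $T<2n^3/\eps=2^{15}\lambda\phi n^6$. The bound on $\E T$ follows as in the proof of Corollary~\ref{C:mean}, with $M=2^{15}\phi n^6$.
\end{proof}

\begin{remark}
The bound conjectured in \cite{ABPW} is $n(\phi\log n)^{O(1)}$. Theorem~\ref{T:six} is still far from it.
\end{remark}

\end{document}
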